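# Sharp bounds on the weak variants of quantum discord and determination of discord from weak phase damping channels

Claude

*Autonomous unpublished manuscript*

## Abstract

Weak quantum discord (WQD) and super quantum discord (SQD) both approach quantum discord (QD) as the measurement strength $x$ grows. This has been observed for Werner and Bell-diagonal states, with a phase damping channel simulating the weak measurement. We quantify the approach for all states. For a measured system of any dimension, we find the best possible upper and lower bounds on the ratio of WQD at any two strengths. For a qubit they give $\tanh^2x\cdot QD\le WQD(x)\le QD$, and we obtain the corresponding sharp bounds for SQD. We then show that measurement strengths can be added. An explicit linear combination of the correlation losses at strengths $x_1,\dots,x_N$ determines QD within the factor $\tanh^2(x_1+\dots+x_N)$, for a qubit correlated with any finite system. No other linear combination guarantees a better factor.

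## 1. Introduction

Quantum discord (QD) is the part of the mutual information of a bipartite state that is lost in even the best local projective measurement [1,2]. It can be nonzero for separable states and is a standard measure of nonclassical correlations [3].

A weak measurement [4,5] disturbs the state only partly, and it leads to two variants of QD. Super quantum discord (SQD), due to Singh and Pati [6], is built from the information in the outcome. Weak quantum discord (WQD), due to Dieguez and Angelo [7], is built from the correlations that the measurement destroys. They satisfy $WQD\le QD\le SQD$. Gautam et al. [8] simulated the weak measurement by a phase damping (PD) channel in nuclear magnetic resonance. For a Werner state and a Bell-diagonal state, they observed that both variants converge monotonically to QD. Formulas and bounds for SQD are available for several special families [9–11], and sensitivity to dephasing has itself been used as a measure of discord [12].

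Less is known about how much a weak measurement reveals about QD when the state is arbitrary. Concavity of the conditional entropy gives $WQD(x)\ge(1-\operatorname{sech}x)\,QD$; the same argument is used for a related quantity in [13]. We know of no better general bound. Strong data-processing inequalities with quantum side information [14,15] and comparisons between dephasing channels [16] are closely related, but they do not involve the optimization over bases that defines discord.

In this work we obtain three results, each valid for all states.

1. For a measured system of any dimension, we determine the optimal constants relating WQD at any two strengths, including the projective limit (Theorem 1).
2. We do the same for SQD when a qubit is measured (Theorem 2).
3. For a measured qubit, data at $N$ weak strengths determine QD with the guarantee of a single measurement whose strength is their **sum**. This is optimal among linear estimates (Theorem 3). A weaker version holds in every dimension (Corollary 1).

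We use three known tools: the integral formula for relative entropy of Lesniewski and Ruskai [17], the logarithmic singularity of entropy at small eigenvalues, as exploited by Siddhu [18], and the Chebyshev–Markov rational functions [19]. Extrapolation in a noise parameter is familiar from error mitigation [20], and rational approximation of entropic functions is studied in [21].

This article is organized as follows. Sec. 2 defines the three measures. Sec. 3 derives an integral representation for the effect of the PD channel, and Sec. 4 uses it to prove the sharp bounds. Sec. 5 shows how to determine QD from weak measurements. Sec. 6 contains concluding remarks.

## 2. Quantum Discord and Weak Measurements

### 2.1. Quantum discord

Let $\rho$ be a state of finite-dimensional systems $A$ and $B$, where the measured system $B$ has dimension $d\ge2$. Logarithms are natural. The mutual information is
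$$I(\rho)=S(\rho_A)+S(\rho_B)-S(\rho)=D(\rho\|\rho_A\otimes\rho_B),$$
where $D$ is the relative entropy.

A basis of $B$ is a set $\Pi=\{\Pi_j\}_{j=1}^d$ of orthogonal rank-one projectors. The set of all bases is compact. An unread measurement in $\Pi$ acts on $B$ as $\Delta(Y)=\sum_j\Pi_jY\Pi_j$, and
$$QD=\min_\Pi\,[\,I(\rho)-I(\Delta\rho)\,].$$

### 2.2. Weak variants of quantum discord

For a qubit, the weak positive operator-valued measure (POVM) of strength $x$ has the measurement operators
$$P(\pm x)=\sqrt{\tfrac{1\mp\tanh x}{2}}\;\Pi_1+\sqrt{\tfrac{1\pm\tanh x}{2}}\;\Pi_2 .$$
When its outcome is ignored, it acts as
$$\Phi_s=s\,\mathrm{id}+(1-s)\Delta,\qquad s=\operatorname{sech}x. \tag{1}$$
This is the PD channel of strength $\lambda=\tanh^2x$ [8]. Following [7], we use Eq. (1) in every dimension and set
$$W(x,\Pi)=I(\rho)-I(\Phi_s\rho),\qquad WQD(x)=\min_\Pi W(x,\Pi).$$
The projective limit is $x=\infty$, or $s=0$, so that $WQD(\infty)=QD$.

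For a qubit, let $J(x,\Pi)$ be the mutual information between $A$ and the outcome of the POVM. Then
$$J(x)=\max_\Pi J(x,\Pi),\qquad SQD(x)=I(\rho)-J(x),$$
and $SQD(\infty)=QD$.

## 3. Correlation Loss in a Phase Damping Channel

The dependence on the strength is governed by the function
$$k_s(y)=1-\frac{s^2y}{1-s+sy}=\frac{(1-s)(1+sy)}{1-s+sy},\qquad 0\le s<1,\quad y\ge0 .$$
Note that $k_0=1$. We begin with a statement about quadratic forms.

**Lemma 1.** Let $U$ be a unitary with $U^d=1$ on a finite-dimensional Hilbert space. Let $M$ be a positive definite operator and $X$ a vector. Denote averages by
$$\bar X=\frac1d\sum_{k=0}^{d-1}U^kX,\qquad \bar M=\frac1d\sum_{k=0}^{d-1}U^kMU^{-k}.$$
Put $X_s=sX+(1-s)\bar X$, $M_s=sM+(1-s)\bar M$ and $q(s)=\langle X_s,M_s^{-1}X_s\rangle$. There is a finite positive measure $\nu$ on $[0,d]$ such that, for $0\le s<1$,
$$q(1)-q(s)=\int k_s\,d\nu,\qquad \int(d-1-y)\,d\nu(y)\ge0 .$$
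If $d=2$, there is also a finite positive measure $\mu$ on $[0,1]$ such that
$$q(1)-q(s)=\int\frac{1-s^2}{1-s^2+s^2w}\,d\mu(w).$$

*Proof.* The vector $\varphi=\bar M^{-1}\bar X$ is invariant under $U$. Hence $\xi=X-M\varphi$ has $\bar\xi=0$, and $X_s=M_s\varphi+s\xi$. Invariance also gives $\langle\varphi,\xi\rangle=0$ and $\langle\varphi,M_s\varphi\rangle=\langle\varphi,\bar M\varphi\rangle$. With $T=\bar M^{-1/2}M\bar M^{-1/2}$ and $\zeta=\bar M^{-1/2}\xi$, we obtain
$$q(s)=q(0)+s^2\langle\zeta,(1-s+sT)^{-1}\zeta\rangle. \tag{2}$$
Here $\bar T=1$, so $0<T\le d$, and $\bar\zeta=0$. Define $\nu$ by $\int f\,d\nu=\langle\zeta,T^{-1}f(T)\zeta\rangle$. Eq. (2) then gives the first identity.

Since $\bar\zeta=0$, we can write $\zeta=\sum_{k=1}^{d-1}\zeta_k$ with $U\zeta_k=e^{2\pi ik/d}\zeta_k$. Each component satisfies
$$\langle\zeta_k,T\zeta_k\rangle=\langle\zeta_k,\bar T\zeta_k\rangle=\|\zeta_k\|^2 .$$
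Therefore $\|T^{1/2}\zeta\|\le\sum_k\|\zeta_k\|\le\sqrt{d-1}\,\|\zeta\|$. The Cauchy–Schwarz inequality gives $\|\zeta\|^2\le\|T^{1/2}\zeta\|\,\|T^{-1/2}\zeta\|$, and so
$$\int y\,d\nu=\|\zeta\|^2\le(d-1)\langle\zeta,T^{-1}\zeta\rangle=(d-1)\int d\nu .$$

For $d=2$, put $R=T-1$. Then $URU^{-1}=-R$, $U\zeta=-\zeta$ and $\|R\|<1$. Odd functions of $R$ have zero expectation in $\zeta$, so Eq. (2) becomes
$$q(s)=q(0)+s^2\langle\zeta,(1-s^2R^2)^{-1}\zeta\rangle .$$
The last identity follows with $\int f\,d\mu=\langle\zeta,(1-R^2)^{-1}f(1-R^2)\zeta\rangle$. ∎

**Proposition 1.** For every state and basis there is a positive measure $\nu$ on $[0,d]$, of total mass $W(\infty,\Pi)$, such that for all $x>0$
$$W(x,\Pi)=\int k_s(y)\,d\nu(y),\qquad\int(d-1-y)\,d\nu(y)\ge0. \tag{3}$$
If $d=2$, there are positive measures $\mu,\mu'$ on $[0,1]$, of total masses $W(\infty,\Pi)$ and $J(\infty,\Pi)$, such that for $0<x<\infty$
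$$W(x,\Pi)=\int\frac{\sinh^2x}{\sinh^2x+w}\,d\mu(w), \tag{4}$$
$$J(x,\Pi)=\int\frac{w\sinh^2x}{1+w\sinh^2x}\,d\mu'(w). \tag{5}$$
None of these measures depends on $x$.

*Proof.* First let $\rho$ have full rank. Put $\omega=\rho_A\otimes\rho_B$ and $X=\rho-\omega$. On operators with the Hilbert–Schmidt inner product, define the positive definite map $M^{\tau}(Y)=\tau\rho Y+(1-\tau)Y\omega$. Then [17]
$$D(\rho\|\omega)=\int_0^1(1-\tau)\,\langle X,(M^\tau)^{-1}X\rangle\,d\tau. \tag{6}$$
Indeed, in the eigenbases of $\rho$ and $\omega$, Eq. (6) reduces to the scalar identity
$$\int_0^1\frac{(1-\tau)(p-p')^2}{\tau p+(1-\tau)p'}\,d\tau=p\ln\frac p{p'}-p+p' .$$

Let $U(Y)=ZYZ^\dagger$ with $Z=1\otimes\sum_je^{2\pi ij/d}\Pi_j$. The average of the powers of $U$ is $\Delta$. Thus the objects $X_s$ and $M^\tau_s$ of Lemma 1 are those that enter Eq. (6) for the pair $(\Phi_s\rho,\Phi_s\omega)$. Moreover, $\Phi_s\omega$ is the product of the marginals of $\Phi_s\rho$, so this pair has relative entropy $I(\Phi_s\rho)$. Apply Lemma 1 for each $\tau$ and integrate the measures against $(1-\tau)\,d\tau$. This proves Eqs. (3) and (4).

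A general state is a limit of full-rank states. The corresponding measures have bounded mass on a compact interval, so a subsequence converges weakly. The integrands and the mutual information are continuous, and Eqs. (3) and (4) pass to the limit.

For Eq. (5), put $\chi=\Delta\rho$ and $t=\tanh x$. Let $\Delta'$ be complete dephasing in a basis unbiased to $\Pi$, so that $\Delta'\chi=\rho_A\otimes\frac12 1$. The joint state of $A$ and the outcome is $t\chi+(1-t)\Delta'\chi$. Apply the qubit representation to $\chi$ and this new basis, with $t$ in place of $s$. The measure $\mu'$ so obtained has mass $I(\chi)=J(\infty,\Pi)$, and
$$J(x,\Pi)=\int\Big[1-\frac{1-t^2}{1-t^2+t^2w}\Big]\,d\mu'(w).$$
This is Eq. (5). ∎

## 4. Sharp Bounds on the Weak Variants of Discord

### 4.1. Weak quantum discord

Define
$$C_d(x)=k_s(d-1)=\frac{(1-s)\,[1+(d-1)s]}{1+(d-2)s},\qquad s=\operatorname{sech}x .$$
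In particular, $C_d(\infty)=1$ and $C_2(x)=\tanh^2x$.

**Theorem 1.** For every state and all $0<x<x'\le\infty$,
$$\frac{C_d(x)}{C_d(x')}\,WQD(x')\le WQD(x)\le WQD(x'). \tag{7}$$
In particular, $C_d(x)\,QD\le WQD(x)\le QD$. For each $d$, $x$ and $x'$, neither constant in Eq. (7) can be improved. This remains true if $A$ is restricted to a qubit when $d=2$, or to a qutrit when $d\ge3$.

*Proof of the inequalities.* Let $s'=\operatorname{sech}x'<s$ and $Q(y)=(1-s+sy)(1+s'y)$. Direct multiplication gives
$$\frac{k_s(y)}{k_{s'}(y)}=\frac{1-s}{1-s'}\Big[1+\frac{s-s'}{Q(y)}\Big]. \tag{8}$$
This ratio equals $1$ at $y=0$ and decreases with $y$. Hence Eq. (3) gives $W(x,\Pi)\le W(x',\Pi)$, the known monotonicity.

Put $y_0=d-1$ and $\gamma=k_s(y_0)/k_{s'}(y_0)=C_d(x)/C_d(x')$. From Eq. (8),
$$k_s(y)-\gamma k_{s'}(y)=(y_0-y)\,m(y),$$
where
$$m(y)=\frac{(1-s)(s-s')}{Q(y_0)\,(1-s'+s'y)}\Big[s'+\frac{s(1+s'y_0)}{1-s+sy}\Big].$$
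The function $m$ is positive and decreasing, so $(y_0-y)m(y)\ge(y_0-y)m(y_0)$ for all $y\ge0$. Integrating and using both parts of Eq. (3),
$$W(x,\Pi)-\gamma W(x',\Pi)\ge m(y_0)\int(y_0-y)\,d\nu\ge0 .$$
Both inequalities hold in every basis, so they hold for the minima. ∎

Optimality is proved in Sec. 4.2. For a qubit, Theorem 1 says that a PD channel of strength $\lambda$ removes mutual information at least $\lambda\cdot QD$, whatever its axis. It also gives $QD-WQD(x)\le\operatorname{sech}^2x\cdot QD$, which has twice the decay exponent of the concavity bound. As $d\to\infty$, $C_d(x)\to1-s$. The concavity bound is therefore the best dimension-independent one, although it is not sharp in any fixed dimension.

### 4.2. Extremal states

To prove optimality we must control the minimization over all bases. We use states in which a nearly pure system $A$ is weakly coupled to $B$. Fix a full-rank state $\beta$ of $B$ and operators $K_1,\dots,K_m$ on $B$. For $\dim A=m+1$, let
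$$\rho_\delta\propto V\beta V^\dagger,\qquad V=|0\rangle\otimes1+\delta\sum_{n=1}^m|n\rangle\otimes K_n .$$

**Lemma 2.** As $\delta\to0$, uniformly in $\Pi$ and $x$, the states $\rho_\delta$ satisfy
$$W(x,\Pi)=\delta^2\ln(1/\delta^2)\sum_n\ell_s(K_n,\Pi)+O(\delta^2), \tag{9}$$
where
$$\ell_s(K,\Pi)=\operatorname{Tr}K\beta K^\dagger-\operatorname{Tr}\big[\Phi_s(K\beta)\,\Phi_s(\beta)^{-1}\,\Phi_s(K\beta)^\dagger\big].$$
For $s<1$, the quantity $\ell_s(K,\Pi)$ is nonnegative, and it vanishes exactly when $K$ is diagonal in $\Pi$. It is unchanged when an operator diagonal in $\Pi$ is added to $K$.

*Proof.* Up to a normalization factor $1+O(\delta^2)$, the state $\Phi_s\rho_\delta$ is the block matrix
$$\begin{pmatrix}G&\delta H^\dagger\\ \delta H&\delta^2L\end{pmatrix},$$
with $G=\Phi_s(\beta)$, $H_n=\Phi_s(K_n\beta)$ and $L_{nn'}=\Phi_s(K_n\beta K_{n'}^\dagger)$. All blocks are uniformly bounded. So is $G^{-1}$, because $\Phi_s$ is unital. Conjugate by the unitary $e^{\delta\Omega}$, where
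$$\Omega=\begin{pmatrix}0&G^{-1}H^\dagger\\-HG^{-1}&0\end{pmatrix}.$$
The result is
$$\Big(G+\tfrac{\delta^2}{2}\{G^{-1},H^\dagger H\}\Big)\oplus\delta^2\Gamma+O(\delta^3),\qquad \Gamma=L-HG^{-1}H^\dagger\ge0 .$$
By Weyl's inequality, the remainder moves each eigenvalue by $O(\delta^3)$. It therefore changes the entropy by $O(\delta^3\ln(1/\delta))$, and
$$S(\Phi_s\rho_\delta)=S(G)+\delta^2\ln(1/\delta^2)\operatorname{Tr}\Gamma+O(\delta^2).$$
The marginal on $B$ has entropy $S(G)+O(\delta^2)$, and the marginal on $A$ does not depend on $s$. Finally, $\operatorname{Tr}\Gamma=\sum_n\ell_s(K_n,\Pi)$, which is zero at $s=1$. This proves Eq. (9).

The Kraus operators of $\Phi_s$ are $E_0=\sqrt s\,1$ and $E_j=\sqrt{1-s}\,\Pi_j$. Completing the square gives
$$\ell_s(K,\Pi)=\min_{K'}\sum_{j=0}^d\big\|(E_jK-K'E_j)\beta^{1/2}\big\|_2^2 ,$$
with the minimum at $K'=\Phi_s(K\beta)\Phi_s(\beta)^{-1}$. Adding the same diagonal operator to $K$ and $K'$ changes nothing, so the minimum is zero for diagonal $K$. Conversely, if it is zero, then $\Pi_jK=K'\Pi_j$ for all $j$, which forces $K$ to be diagonal. ∎

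If $Y=K\beta$ has zero diagonal in $\Pi$, then $\Phi_s(Y)=sY$, and
$$\ell_s(K,\Pi)=\operatorname{Tr}\,Y\big[\beta^{-1}-s^2\Phi_s(\beta)^{-1}\big]Y^\dagger. \tag{10}$$

*Optimality in Theorem 1 for $d\ge3$.* Fix $0<y<d-1$. Let $|v\rangle=(d-1)^{-1/2}\sum_{j<d}|j\rangle$, and let $P_\perp$ project onto the orthogonal complement of $|v\rangle$ and $|d\rangle$. Take
$$\beta=\frac1d\Big[y|v\rangle\langle v|+|d\rangle\langle d|+\frac{d-1-y}{d-2}P_\perp\Big],$$
$$K_1=|d\rangle\langle v|\beta^{-1},\qquad K_2=\Lambda\sum_jj\,|j\rangle\langle j| .$$
In the standard basis $\Pi^0$, every diagonal entry of $\beta$ is $1/d$, and $K_1\beta$ has zero diagonal. Eq. (10) gives $\ell_s(K_1,\Pi^0)=(d/y)\,k_s(y)$.

The term $\ell_s(K_2,\Pi)$ equals $\Lambda^2$ times a nonnegative continuous function of $\Pi$ that vanishes only at $\Pi^0$. By compactness,
$$\lim_{\Lambda\to\infty}\min_\Pi\,[\ell_s(K_1,\Pi)+\ell_s(K_2,\Pi)]=(d/y)\,k_s(y).$$
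Letting first $\delta\to0$ and then $\Lambda\to\infty$, we find
$$\frac{WQD(x)}{WQD(x')}\to\frac{k_s(y)}{k_{s'}(y)}.$$
The limits $y\to d-1$ and $y\to0$ give the two constants in Eq. (7). ∎

*Optimality in Theorem 1 for $d=2$.* With the Pauli matrices $\sigma_i$, take $m=1$ and
$$\beta=\tfrac12(1+r\sigma_1),\qquad K=\sigma_3+i\eta\sigma_2,\qquad 0\le r<1,\quad\eta>0. \tag{11}$$
Let $p_1,p_2$ be the diagonal entries of $\beta$ in the basis $\Pi$, and put $w(\Pi)=\det\beta/(p_1p_2)\in(0,1]$.

Add a diagonal operator to $K$ so that $Y=K\beta$ has zero diagonal. Then $Y^\dagger Y$ is diagonal. The diagonal entries of $\beta^{-1}$ are $1/(p_jw)$, and those of $\Phi_s(\beta)^{-1}$ are $1/[p_j(1-s^2+s^2w)]$. Eq. (10) therefore gives
$$\ell_s(K,\Pi)=\ell_0(K,\Pi)\,\frac{\sinh^2x}{\sinh^2x+w(\Pi)}. \tag{12}$$

Since $K$ is not normal, $\ell_0(K,\Pi)>0$ in every basis. As $\eta\to0$, this function converges uniformly to $\ell_0(\sigma_3,\Pi)$. The limit vanishes only in the eigenbasis of $\sigma_3$, where $w=1-r^2$. Hence, for any positive continuous function $h$ on $[0,1]$, the minimizers of $\ell_0(K,\Pi)\,h(w(\Pi))$ converge to that eigenbasis. It follows that
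$$\lim_{\eta\to0}\frac{\min_\Pi\ell_0(K,\Pi)\,h(w(\Pi))}{\min_\Pi\ell_0(K,\Pi)}=h(1-r^2), \tag{13}$$
because the ratio lies between the values of $h(w(\Pi))$ at the two minimizers.

Letting first $\delta\to0$ and then $\eta\to0$, Eqs. (9), (12) and (13) give, for every $x>0$,
$$\frac{WQD(x)}{QD}\to\frac{\sinh^2x}{\sinh^2x+1-r^2}.$$
The choices $r=0$ and $r\to1$ give the two constants in Eq. (7). ∎

The limit $r\to1$ shows that, however weak the measurement, there are two-qubit states for which $WQD(x)$ is almost all of their (small) discord.

### 4.3. Super quantum discord

**Theorem 2.** Let $B$ be a qubit. For every state and all $0<x<x'\le\infty$,
$$\frac{\sinh^2x}{\sinh^2x'}\,J(x')\le J(x)\le\frac{\tanh^2x}{\tanh^2x'}\,J(x'),$$
where $J(x)=I(\rho)-SQD(x)$. Neither constant can be improved, even for two qubits.

*Proof.* Put $u=\sinh^2x$ and $u'=\sinh^2x'$. The integrands of Eq. (5) at the two strengths have the ratio
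$$\frac{u\,(1+u'w)}{u'\,(1+uw)},$$
which is read as $uw/(1+uw)$ when $x'=\infty$. On $[0,1]$ it increases from $u/u'$ to $\tanh^2x/\tanh^2x'$. Integrating and maximizing over $\Pi$ gives the bounds.

For optimality, fix $0\le r<1$ and take
$$\rho=\tfrac14\sum_\pm|\pm\rangle\langle\pm|\otimes\big[1+(r\pm\delta)\sigma_3\big].$$
For a measurement along the Bloch axis $\mathbf n$, the outcome has conditional means $tn_3(r\pm\delta)$ up to sign, where $t=\tanh x$. Expanding the binary entropy gives, uniformly in $\mathbf n$,
$$J(x,\Pi)=\frac{\delta^2t^2n_3^2}{2(1-t^2n_3^2r^2)}+O(\delta^4).$$
The leading term is largest at $n_3^2=1$. Thus $J(x)/J(\infty)\to uw/(1+uw)$ as $\delta\to0$, with $w=1-r^2$. The choices $r=0$ and $r\to1$ give the two constants. ∎

At $x'=\infty$ the upper constant is the familiar contraction coefficient of the binary symmetric channel [22]. Whenever the denominators are nonzero, Theorems 1 and 2 give
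$$\frac{QD-WQD(x)}{QD}\;\le\;\operatorname{sech}^2x\;\le\;\frac{SQD(x)-QD}{I(\rho)-QD}.$$
Thus WQD never converges more slowly than $\operatorname{sech}^2x$, and SQD never converges faster.

## 5. Determining Quantum Discord from Weak POVMs

Let $B$ be a qubit. Suppose that PD channels of distinct finite strengths $x_1,\dots,x_N>0$ are applied to separate copies of the state, and that the losses $W(x_i,\Pi)$ are recorded for each axis. Put $x_\Sigma=x_1+\dots+x_N$ and
$$c_i=\frac{\cosh^2x_i}{\cosh^2x_\Sigma}\prod_{j\ne i}\frac{\sinh(x_i+x_j)}{\sinh(x_i-x_j)},\qquad \widehat{QD}=\min_\Pi\sum_{i=1}^Nc_i\,W(x_i,\Pi). \tag{14}$$

**Theorem 3.** For every state of a qubit $B$ and a finite-dimensional system $A$,
$$\tanh^2x_\Sigma\cdot QD\le\widehat{QD}\le QD. \tag{15}$$
Conversely, suppose that real coefficients $c_i'$ and constants $\alpha,\alpha'>0$ satisfy
$$\alpha\,QD\le\min_\Pi\sum_ic_i'\,W(x_i,\Pi)\le\alpha'\,QD \tag{16}$$
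for all two-qubit states. Then $\alpha/\alpha'\le\tanh^2x_\Sigma$.

*Proof.* Put $u_i=\sinh^2x_i$ and $a_i=e^{-2x_i}$, and define
$$w=\frac{2-z-z^{-1}}4,\qquad b(z)=\prod_{i=1}^N\frac{z-a_i}{1-a_iz},\qquad F(w)=\frac{b(z)+b(z)^{-1}}2 .$$
Since $b(1/z)=1/b(z)$, the function $F$ is rational in $w$; it is a Chebyshev–Markov function [19]. Its only poles are simple ones at $w=-u_i$, corresponding to $z=a_i^{\pm1}$. Setting $z=0$ gives $F(\infty)=(-1)^N\cosh2x_\Sigma$.

As $w$ runs over $[0,1]$, $z$ runs over the upper unit semicircle, and $\arg b(z)$ increases from $0$ to $N\pi$. Therefore $|F|\le1$ on $[0,1]$, and $F$ takes the values $\pm1$ alternately at $N+1$ points. Define
$$g(w)=\frac{\cosh2x_\Sigma-(-1)^NF(w)}{2\cosh^2x_\Sigma}.$$
Then $\tanh^2x_\Sigma\le g\le1$ on $[0,1]$, and the two bounds are attained alternately at $N+1$ points.

At $z=a_i$ we have $dw/dz=(1-a_i^2)/(4a_i^2)$. Hence
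$$\operatorname*{Res}_{w=-u_i}F=\frac{(1-a_i^2)^2}{8a_i^2}\prod_{j\ne i}\frac{1-a_ia_j}{a_i-a_j}=\frac{\sinh^22x_i}{2}\prod_{j\ne i}\frac{\sinh(x_i+x_j)}{\sinh(x_j-x_i)} .$$
The residue of $g$ at $-u_i$ is therefore $c_iu_i$. Since $g(\infty)=0$,
$$g(w)=\sum_ic_i\,\frac{u_i}{u_i+w}.$$
By Eq. (4), $\sum_ic_iW(x_i,\Pi)=\int g\,d\mu$, and so
$$\tanh^2x_\Sigma\cdot W(\infty,\Pi)\le\sum_ic_i\,W(x_i,\Pi)\le W(\infty,\Pi). \tag{17}$$
Minimizing over $\Pi$ gives Eq. (15).

For the converse, put $h(w)=\sum_ic_i'u_i/(u_i+w)$. Apply Eq. (16) to the states defined by Eq. (11) and let $\delta\to0$. By Eqs. (9) and (12),
$$\alpha\min_\Pi\ell_0\le\min_\Pi\ell_0\,h(w(\Pi))\le\alpha'\min_\Pi\ell_0,\qquad \ell_0=\ell_0(K,\Pi).$$
The first inequality shows that $h(w(\Pi))\ge\alpha$ at a minimizer of $\ell_0$. Letting $\eta\to0$ and varying $r$ gives $h\ge\alpha$ on $[0,1]$. Now $h$ is positive, so Eq. (13) applies and gives $h\le\alpha'$ on $[0,1]$.

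If $\alpha/\alpha'>\tanh^2x_\Sigma$, some multiple $\tilde h$ of $h$ lies strictly between $\tanh^2x_\Sigma$ and $1$ on $[0,1]$. Then $g-\tilde h$ alternates in sign at $N+1$ points and has at least $N$ zeros. But it is a nonzero rational function whose numerator has degree at most $N-1$, a contradiction. ∎

Eq. (17) also shows that a basis attaining the minimum in Eq. (14) is nearly optimal for the projective measurement: it satisfies $W(\infty,\Pi)\le\coth^2x_\Sigma\cdot QD$.

As an illustration, take the strengths $0.55$, $0.95$ and $1.50$, which are among those implemented in [8]. The strongest alone guarantees the factor $\tanh^2 1.5\approx0.82$. Eq. (14) gives
$$\widehat{QD}\approx\min_\Pi\,\big[0.237\,W(0.55,\Pi)-1.124\,W(0.95,\Pi)+1.887\,W(1.50,\Pi)\big].$$
With the unrounded coefficients, this guarantees the factor $\tanh^23\approx0.99$ for every state.

An error of at most $\epsilon$ in each loss changes $\widehat{QD}$ by at most $\epsilon\sum_i|c_i|$, which is about $3.25\,\epsilon$ in this example. The amplification becomes large when the strengths are close together, or when many very weak strengths are combined. The losses must also be combined axis by axis before minimizing, since the best axis may depend on the strength.

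A similar estimate exists in every dimension, although we do not claim that its factor is optimal.

**Corollary 1.** Let $d\ge2$, and define $\xi_i>0$ by $d\sinh^2\xi_i=\cosh x_i-1$. There are coefficients $c_i^{(d)}$, depending only on $d$ and the strengths, such that every state satisfies
$$\tanh^2\Big(\sum_i\xi_i\Big)\,QD\le\min_\Pi\sum_ic_i^{(d)}\,W(x_i,\Pi)\le QD .$$

*Proof.* Put $s_i=\operatorname{sech}x_i$ and $\kappa_i=\cosh x_i-1$, so that
$$\frac{k_{s_i}(y)}{1-s_i}=1+\frac1{y+\kappa_i}.$$
Construct $F$ as above with $\xi_i$ in place of $x_i$, and let $f(y)=F(y/d)$. Then $|f|\le1$ on $[0,d]$, and
$$f(y)=f(\infty)\prod_j\frac{y-y_j}{y+\kappa_j}$$
with zeros $y_j\in(0,d)$. The residues $R_i$ of $f$ sum to $-f(\infty)\sum_j(y_j+\kappa_j)$. Partial fractions give
$$f=f_0+\sum_i\frac{R_i}{1-s_i}\,k_{s_i},\qquad f_0=f(\infty)\Big[1+\sum_j(y_j+\kappa_j)\Big].$$
In particular, $|f_0|\ge\cosh(2\sum_i\xi_i)$. The function $(1-f/f_0)/(1+1/|f_0|)$ is thus a linear combination of the $k_{s_i}$. On $[0,d]$ its values lie between $(|f_0|-1)/(|f_0|+1)\ge\tanh^2(\sum_i\xi_i)$ and $1$. Integrate against $\nu$ in Eq. (3) and minimize over $\Pi$. ∎

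## 6. Concluding Remarks

We have turned the convergence of WQD and SQD to QD, observed in [8] for two families of two-qubit states, into sharp bounds for all states. The bounds on WQD hold in every dimension and between any two strengths. For a measured qubit, several weak PD channels determine QD with a relative error of at most $\operatorname{sech}^2(x_1+\dots+x_N)$. This decreases exponentially in the total strength, even if every individual measurement is weak.

The optimality in Theorem 3 concerns linear combinations of exact data. We have not determined whether nonlinear estimates can do better, how the strengths should be chosen under statistical noise, or the optimal factor in Corollary 1 for $d\ge3$.
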